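# Unipotent pieces via characteristic zero

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Fix an algebraically closed field $\mathbf k$ of any characteristic and a connected reductive group $G$ over $\mathbf k$, with Lie algebra $\mathfrak g$. Write $\mathcal U_G$ for the set of unipotent elements of $G$ and $\mathcal N_{\mathfrak g}$ for the set of nilpotent elements of $\mathfrak g$. A cocharacter $\delta$ given by a weighted Dynkin diagram defines a grading $\mathfrak g=\bigoplus_i\mathfrak g_i^\delta$ and a filtration $G^\delta_{\ge0}\supset G^\delta_{\ge1}\supset\cdots$ of a parabolic subgroup. Lusztig [L] singled out the set $\mathfrak g_2^{\delta!}$ of elements of $\mathfrak g_2^\delta$ whose centralizer lies in this parabolic subgroup. His main theorem [L, 2.4] says that, in types $A,B,C,D$, each $u\in\mathcal U_G$ has exactly one such filtration for which $u$ lies in $G^\delta_{\ge2}$ with leading term in $\mathfrak g_2^{\delta!}$. The analogue for $\mathcal N_{\mathfrak g}$ is due to Lusztig and Xue [L, A.2]. The proofs determine $\mathfrak g_2^{\delta!}$ by matrix computations in each family and then draw on two earlier papers of the same series.

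Clarke and Premet [CP] proved a case-free variant in which $\mathfrak g_2^{\delta!}$ is replaced by its subset of semistable vectors. They use the Hesselink stratification and Seshadri's theorem on invariants over $\mathbf Z$. This gives the existence half of Lusztig's theorem. The uniqueness half amounts to the equality of the two sets. That equality was checked by computer for $G_2,F_4,E_6$ by Voggesberger [V]. Premet [P] proved it for all exceptional types from the Liebeck–Seitz classification, relying on [L] for the classical types. The theorem is thus known for every $G$, but, to our knowledge, only through case analysis.

Here we give a short proof which treats all $G$, and both $\mathcal U_G$ and $\mathcal N_{\mathfrak g}$, at once. It needs only the structure theory of reductive groups and $\mathfrak{sl}_2$-theory in characteristic $0$. It uses no classification of orbits, no theorem of invariant theory and no point count.

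The main observation, which we believe to be new, is that *every* lift of an element $x\in\mathfrak g_2^{\delta!}$ to characteristic $0$ lies in an $\mathfrak{sl}_2$-triple with neutral element $\delta$. If a lift did not, it would be fixed by a nontrivial element of the opposite unipotent radical. Rescaled by $\delta$, that element would survive reduction to $\mathbf k$ and centralize $x$. The observation forces $\delta$ to be the shortest cocharacter which puts $x$ in degrees $\ge2$, and uniqueness follows. For existence we start from a shortest cocharacter and lift once more.

The other ingredients are known ideas, which we prove in the form needed. Minimizing the length of a cocharacter is the method of Kempf [Ke], Rousseau [R] and Hesselink [H]. Passing to the leading term goes back to Kirwan [Ki] and Ness [N]; see also Tsujii [T]. The inequality in 1.4 expresses Kraft's observation that Dynkin cocharacters are optimal in characteristic $0$ (see [H]). Premet and Thomas [PT, 3.1] use the Bruhat and Iwasawa decompositions much as we do, in order to compare closures of strata across characteristics.

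Section 1 concerns lifts. Section 2 states and proves the theorem. The appendix, which the proof does not use, describes $\mathfrak g_2^{\delta!}$ in all types by the nonvanishing of one polynomial.

*Notation.* Both conjugation and the adjoint action are written $g\cdot z$.

## Contents

1. The lifts of $\mathfrak g_2^{\delta!}$.
2. The pieces in $\mathcal U_G$ and $\mathcal N_{\mathfrak g}$.

Appendix: The complement of $\mathfrak g_2^{\delta!}$.

## 1. The lifts of $\mathfrak g_2^{\delta!}$

**1.1.** We realize $G$ as the $\mathbf k$-points of a split reductive group scheme over $\mathbf Z$. Let $T$ be a split maximal torus, with normalizer $N$, Weyl group $W$, root system $R$ and cocharacter lattice $Y$. For $\alpha\in R$ let $u_\alpha$ be the root homomorphism and $e_\alpha=du_\alpha(1)$. Points over a ring $A$ other than $\mathbf k$ are denoted $G(A)$, $\mathfrak g(A)$, and so on. This subsection applies over any algebraically closed field.

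Let $E\subset Y\otimes\mathbf R$ be the real span of the coroots. It carries the $W$-invariant Euclidean structure
$$(\lambda,\mu)=\sum_{\alpha\in R}\alpha(\lambda)\alpha(\mu),\qquad \|\lambda\|^2=(\lambda,\lambda).$$
For $\lambda\in E$ and $i\in\mathbf R$, let $\mathfrak g_i^\lambda$ be the sum of the $T$-weight spaces whose weight takes the value $i$ on $\lambda$. Put $\mathfrak g^\lambda_{\ge i}=\bigoplus_{j\ge i}\mathfrak g_j^\lambda$.

Let $P_\lambda=G^\lambda_{\ge0}$ be the parabolic subgroup generated by $T$ and the root subgroups with $\alpha(\lambda)\ge0$. Let $L_\lambda$ be its Levi subgroup containing $T$, and write $a\mapsto a_0$ for the projection $P_\lambda\to L_\lambda$. Let $G^\lambda_{\ge i}$ (for $i>0$) and $G^\lambda_{<0}$ be the unipotent groups whose roots are those with $\alpha(\lambda)\ge i$ and $\alpha(\lambda)<0$ respectively. Then $G^\lambda_{<0}\cap P_\lambda=\{1\}$. The group $P_\lambda$ preserves $G^\lambda_{\ge i}$ and $\mathfrak g^\lambda_{\ge i}$, and it acts on the quotient $\mathfrak g^\lambda_2$ of $\mathfrak g^\lambda_{\ge2}$ through $L_\lambda$.

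We use two standard facts. The first is [B, 14.4] and the second is the Bruhat decomposition.

(a) *A closed $T$-stable subgroup of the unipotent radical of a Borel subgroup containing $T$ is the product of the root subgroups it contains, in any order and with uniqueness of expression.*

(b) *$G=P_\mu NP_\lambda$ for all $\lambda,\mu\in E$.*

The second will often be applied as follows.

(c) *Suppose that $x\in\mathfrak g_2^\lambda$ and $g\cdot x\in\mathfrak g^\mu_{\ge2}$. Write $g=bna$ with $b\in P_\mu$, $n\in N$, $a\in P_\lambda$, and put $\nu=n^{-1}\mu$. Then $a_0\cdot x\in\mathfrak g^\nu_{\ge2}$.*

Indeed, $a\cdot x=n^{-1}b^{-1}g\cdot x$ lies in $\mathfrak g^\nu_{\ge2}$. This is a sum of root spaces, so it also contains the component of $a\cdot x$ in $\mathfrak g_2^\lambda$, which is $a_0\cdot x$.

**1.2.** Choose a valuation ring $A$ with residue field $A/\mathfrak m=\mathbf k$ whose fraction field $K$ is algebraically closed of characteristic $0$. If $\mathbf k$ has characteristic $0$, take $A=K=\mathbf k$. Otherwise take the integral closure of the Witt ring of $\mathbf k$ in an algebraic closure of its fraction field. We have the Iwasawa decomposition:

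(a) *$G(K)=P_\lambda(K)\,G(A)$ for all $\lambda\in E$.*

To recall the reason, let $B$ be a Borel subgroup scheme with $T\subset B\subset P_\lambda$. The scheme $B\backslash G$ is projective over $\mathbf Z$, and $G\to B\backslash G$ is Zariski locally trivial [J, II.1]. So a $K$-point of $B\backslash G$ extends to an $A$-point, and this comes from $G(A)$ because $A$ is local.

A *lift* of $x\in\mathfrak g_2^\lambda$ is an element of $\mathfrak g_2^\lambda(A)$ which reduces to $x$ modulo $\mathfrak m$. By lifting the coefficients of the $e_\alpha$ and keeping zero coefficients zero, we get:

(b) *Every $x\in\mathfrak g_2^\lambda\cap\mathfrak g^\mu_{\ge2}$ has a lift lying in $\mathfrak g^\mu_{\ge2}(K)$.*

**1.3.** For $\delta\in Y\cap E$ put
$$\Omega_\delta=\{e\in\mathfrak g_2^\delta(K)\ ;\ [e,f]=d\delta(1)\text{ for some }f\in\mathfrak g_{-2}^\delta(K)\}.$$
This set is stable under $L_\delta(K)$. Let $\mathcal D$ be the set of $\delta$ with $\Omega_\delta\neq\emptyset$. It is $W$-stable and contains $0$.

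The equations for $(e,f)$ have integer coefficients. By the Nullstellensatz, they are solvable over $K$ exactly when they are solvable over $\mathbf C$. In characteristic $0$, $\mathfrak{sl}_2$-triples integrate to homomorphisms from $SL_2$. Hence $\mathcal D$ consists of the elements of $Y$ which, over $\mathbf C$, extend from the diagonal torus to $SL_2$. The set $\mathfrak D_G$ of [L, 1.1] is therefore the set of $G$-conjugates of elements of $\mathcal D$.

The Jacobson–Morozov theorem and the representation theory of $\mathfrak{sl}_2$ give the following (see [Ko]).

(a) *Every nilpotent element of $\mathfrak g(K)$ is $G(K)$-conjugate to an element of $\Omega_\delta$ for some $\delta\in\mathcal D$.*

(b) *If $e\in\Omega_\delta$ and $i$ is a positive integer, then $(\operatorname{ad}e)^i:\mathfrak g^\delta_{-i}(K)\to\mathfrak g^\delta_i(K)$ is bijective.*

We also need a familiar converse.

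(c) *If $\delta\in\mathcal D$, $e\in\mathfrak g_2^\delta(K)$ and $\operatorname{ad}e$ is injective on $\mathfrak g^\delta_{-2}(K)$, then $e\in\Omega_\delta$.*

Transposing with respect to a nondegenerate invariant form on $\mathfrak g(K)$ gives $[\mathfrak g_0^\delta(K),e]=\mathfrak g_2^\delta(K)$. So the $L_\delta(K)$-orbit of $e$ is open in $\mathfrak g_2^\delta(K)$. By (b), the same reasoning applies to any element of the nonempty set $\Omega_\delta$. Two open orbits in a vector space coincide, whence (c).

**1.4.** Let $\delta\in\mathcal D$ and $\mu\in E$.

(a) *If $\Omega_\delta$ meets $\mathfrak g^\mu_{\ge2}(K)$, then $\|\mu\|^2\ge\|\delta\|^2+\|\mu-\delta\|^2$.*

Take $e$ in the intersection. For an integer $i>0$ let $R_i=\{\alpha\in R;\ \alpha(\delta)=i\}$. In the bases of root vectors, the determinant of the map 1.3(b) has a nonzero term. So there is a permutation $\sigma$ of $R_i$ such that $e_{\sigma\alpha}$ occurs in $(\operatorname{ad}e)^ie_{-\alpha}$ for each $\alpha\in R_i$. Since $\operatorname{ad}e$ raises $\mu$-degrees by at least $2$, we have
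$$(\sigma\alpha)(\mu)+\alpha(\mu)\ge2i.$$
Summing over $R_i$ gives $\sum_{\alpha\in R_i}\alpha(\mu-\delta)\ge0$. Therefore
$$(\delta,\mu-\delta)=\sum_{i>0}2i\sum_{\alpha\in R_i}\alpha(\mu-\delta)\ge0,$$
which is the inequality in (a).

**1.5.** For $x\in\mathfrak g$ let $G_x=\{g\in G;\ g\cdot x=x\}$. For $\delta\in\mathcal D$, Lusztig's set is
$$\mathfrak g_2^{\delta!}=\{x\in\mathfrak g_2^\delta\ ;\ G_x\subset P_\delta\}.$$
It is stable under $L_\delta$. The next statement is the main observation of the paper.

(a) *If $x\in\mathfrak g_2^{\delta!}$, then every lift $\tilde x$ of $x$ lies in $\Omega_\delta$.*

Suppose that $\tilde x\notin\Omega_\delta$. By 1.3(c), some nonzero $y\in\mathfrak g^\delta_{-2}(K)$ commutes with $\tilde x$. Then $v=\exp y$ is a nontrivial element of $G^\delta_{<0}(K)$ which fixes $\tilde x$. Put $m_\alpha=-\alpha(\delta)$. As $K$ is algebraically closed, we can write
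$$v=\prod_{m_\alpha>0}u_\alpha\big(c_\alpha^{m_\alpha}\big)$$
with $c_\alpha\in K$ not all zero. For $t\in K^*$, the element $\delta(t)$ multiplies $\tilde x$ by a scalar. Hence $\tilde x$ is also fixed by
$$v_t=\delta(t)^{-1}v\,\delta(t)=\prod_{m_\alpha>0}u_\alpha\big((tc_\alpha)^{m_\alpha}\big).$$
Take $t=c_\beta^{-1}$, where $c_\beta$ has the least valuation among the nonzero $c_\alpha$. Then all coordinates of $v_t$ lie in $A$, and the coordinate at $\beta$ is $1$. The reduction of $v_t$ modulo $\mathfrak m$ is therefore a nontrivial element of $G^\delta_{<0}$. It fixes $x$ and does not lie in $P_\delta$, contrary to $x\in\mathfrak g_2^{\delta!}$.

Combining (a) with 1.2(b) and 1.4(a), we obtain:

(b) *If $\mu\in E$ and $\mathfrak g_2^{\delta!}$ meets $\mathfrak g^\mu_{\ge2}$, then $\mu=\delta$ or $\|\mu\|>\|\delta\|$.*

## 2. The pieces in $\mathcal U_G$ and $\mathcal N_{\mathfrak g}$

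**2.1.** From now on $X$ is either $\mathcal U_G$ or $\mathcal N_{\mathfrak g}$. For $\lambda\in E$, let $X_\lambda\subset X$ be $G^\lambda_{\ge2}$ or $\mathfrak g^\lambda_{\ge2}$ accordingly. An element $z\in X_\lambda$ has the form $\prod u_\alpha(c_\alpha)$ or $\sum c_\alpha e_\alpha$, over the roots with $\alpha(\lambda)\ge2$. Its *leading term* is
$$\pi_\lambda(z)=\sum_{\alpha(\lambda)=2}c_\alpha e_\alpha\in\mathfrak g_2^\lambda.$$
In the group case, the commutator formula shows that $\pi_\lambda$ is a homomorphism which does not depend on the order of the factors. Nor does it depend on the scaling of the $u_\alpha$. In both cases $\pi_{n\lambda}(n\cdot z)=n\cdot\pi_\lambda(z)$ for $n\in N$.

For $z\in X_\lambda$ and $\mu\in E$ we have three further properties.

(a) *$\pi_\lambda(a\cdot z)=a_0\cdot\pi_\lambda(z)$ for all $a\in P_\lambda$.*

(b) *If $z\in X_\mu$, then $\pi_\lambda(z)\in\mathfrak g^\mu_{\ge2}$.*

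(c) *If $\pi_\lambda(z)\in\mathfrak g^\mu_{\ge2}$, then $z\in X_{(1-\epsilon)\lambda+\epsilon\mu}$ for all small $\epsilon>0$.*

For the Lie algebra, (a) was noted in 1.1. For the group it is clear when $a\in T$, so it suffices to treat $z=u_\alpha(c)$ and $a=u_\beta(b)$ with $\beta(\lambda)\ge0$. Then $a\cdot z$ is a product of factors $u_{i\alpha+j\beta}(m_{ij}c^ib^j)$ with $i\ge1$, $j\ge0$ and $m_{ij}\in\mathbf Z$. The map $\pi_\lambda$ kills those with $i>1$. So both sides of (a) are linear in $c$, and differentiating at $c=0$ reduces us to the Lie algebra case.

For (b), note that an element of $X_\lambda\cap X_\mu$ involves only roots with $\alpha(\lambda)\ge2$ and $\alpha(\mu)\ge2$. In the group case this is 1.1(a).

In (c), each root with $c_\alpha\ne0$ satisfies either $\alpha(\lambda)>2$, or $\alpha(\lambda)=2$ and $\alpha(\mu)\ge2$. Either way its value on $(1-\epsilon)\lambda+\epsilon\mu$ is at least $2$ for small $\epsilon>0$.

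**2.2.** For $\delta\in\mathcal D$ let $[\delta]$ be the filtration $(G^\delta_{\ge i})_{i\in\mathbf N}$, and put
$$S_\delta=\{z\in X_\delta\ ;\ \pi_\delta(z)\in\mathfrak g_2^{\delta!}\}.$$
The group $P_\delta$ preserves $[\delta]$, and by 2.1(a) it preserves $S_\delta$. An element $n\in N$ carries $[\delta]$ and $S_\delta$ to $[n\delta]$ and $S_{n\delta}$. The filtration $[\delta]$ determines $\max(\alpha(\delta),0)$ for every root $\alpha$, so it determines $\delta\in\mathcal D$.

Let $D_G$ be the set of filtrations $\Delta=g\cdot[\delta]$ with $g\in G$ and $\delta\in\mathcal D$. For such $\Delta$ put
$$X^\Delta=g\cdot X_\delta,\qquad S^\Delta=g\cdot S_\delta,\qquad\|\Delta\|=\|\delta\|.$$
To see that these depend only on $\Delta$, take $\delta,\delta'\in\mathcal D$ and $g\in G$. Write $g=bna$ with $b\in P_\delta$, $n\in N$, $a\in P_{\delta'}$. Then
$$([\delta],\ g\cdot[\delta'])=b\cdot([\delta],\ [n\delta']).$$
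If the two filtrations on the left are equal, then $n\delta'=\delta$. It follows that $g\cdot X_{\delta'}=X_\delta$, $g\cdot S_{\delta'}=S_\delta$ and $\|\delta'\|=\|\delta\|$, as required. The same formula shows:

(a) *Every pair of elements of $D_G$ is $G$-conjugate to a pair $([\delta],[\mu])$ with $\delta,\mu\in\mathcal D$.*

In the group case, $\pi_\delta$ induces the inverse of the isomorphism $\Phi_\Delta$ of [L, 2.2], for $\Delta=[\delta]$ in degree $2$. Thus $S^\Delta$ is the set $\mathfrak S^\Delta$ of [L, 2.3] when $X=\mathcal U_G$, and the set $\mathfrak s^\Delta$ of [L, A.1] when $X=\mathcal N_{\mathfrak g}$. The inclusions define a $G$-equivariant map
$$\Psi:\bigsqcup_{\Delta\in D_G}S^\Delta\longrightarrow X.$$

**Theorem 2.3.** *For every connected reductive group $G$, and for both $X=\mathcal U_G$ and $X=\mathcal N_{\mathfrak g}$, the map $\Psi$ is bijective.*

This contains Theorems 2.4 and A.2 of [L]. We prove injectivity in 2.4 and surjectivity in 2.5–2.6.

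**2.4.** Injectivity is a consequence of the following sharper statement, which also contains [L, 2.11(a), A.5(a)].

(a) *Let $\Delta,\Delta'\in D_G$ with $\|\Delta'\|\le\|\Delta\|$. If $S^\Delta$ meets $X^{\Delta'}$, then $\Delta=\Delta'$.*

By 2.2(a) we may take $\Delta=[\delta]$ and $\Delta'=[\mu]$. Let $z\in S_\delta\cap X_\mu$. By 2.1(b), $\pi_\delta(z)$ lies in $\mathfrak g_2^{\delta!}\cap\mathfrak g^\mu_{\ge2}$. Now 1.5(b) gives $\mu=\delta$.

**2.5.** Let $z\in X$, and let $\Lambda$ be the set of $\lambda\in E$ such that $X_\lambda$ contains a $G$-conjugate of $z$. The element $z$ lies in the unipotent radical of a Borel subgroup, or in the Lie algebra of such a radical [B, 11.10, 14.26]. So $\Lambda$ contains the sum of the positive coroots, for any choice of positive roots.

With each $\lambda$, the set $\Lambda$ contains the closed set
$$\{\mu\in E\ ;\ \alpha(\mu)\ge2\text{ for all roots }\alpha\text{ with }\alpha(\lambda)\ge2\}.$$
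There are only finitely many sets of this form, so $\Lambda$ is closed. Choose $\lambda\in\Lambda$ of least length. After replacing $z$ by a conjugate we may assume that $z\in X_\lambda$. Put $x=\pi_\lambda(z)$.

(a) *If $g\cdot x\in\mathfrak g^\mu_{\ge2}$ and $\|\mu\|\le\|\lambda\|$, then $g\in P_\mu nP_\lambda$ for some $n\in N$ with $n\lambda=\mu$.*

Write $g=bna$ and $\nu=n^{-1}\mu$ as in 1.1(c). By that statement and 2.1(a),
$$\pi_\lambda(a\cdot z)=a_0\cdot x\in\mathfrak g^\nu_{\ge2}.$$
By 2.1(c), $(1-\epsilon)\lambda+\epsilon\nu\in\Lambda$ for small $\epsilon>0$. Since $\|\nu\|\le\|\lambda\|$, this vector is strictly shorter than $\lambda$ unless $\nu=\lambda$. Hence $\nu=\lambda$, which is (a).

Now apply (a) with $g\in G_x$ and $\mu=\lambda$. An element of $N$ which fixes $\lambda$ normalizes $P_\lambda$, and so lies in $P_\lambda$. We conclude:

(b) *$G_x\subset P_\lambda$.*

**2.6.** We keep $z,\lambda,x$ as in 2.5. One point remains.

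(a) *$\lambda\in\mathcal D$.*

Let $\tilde x\in\mathfrak g_2^\lambda(A)$ be a lift of $x$. It is nilpotent, so by 1.3(a) there are $g\in G(K)$ and $\delta\in\mathcal D$ with $e=g\cdot\tilde x\in\Omega_\delta$.

We have $e\in\mathfrak g_2^\delta(K)$ and $g^{-1}\cdot e\in\mathfrak g^\lambda_{\ge2}(K)$. By 1.1(c) over $K$, some $L_\delta(K)$-conjugate of $e$ lies in $\mathfrak g^\nu_{\ge2}(K)$ for some $\nu\in W\lambda$. This conjugate is still in $\Omega_\delta$, so 1.4(a) gives
$$\|\delta\|\le\|\nu\|=\|\lambda\|.$$

By 1.2(a) we can write $g=bh$ with $b\in P_\delta(K)$ and $h\in G(A)$. Then
$$h\cdot\tilde x=b^{-1}\cdot e\in\mathfrak g(A)\cap\mathfrak g^\delta_{\ge2}(K).$$
Reducing modulo $\mathfrak m$, we find that a $G$-conjugate of $x$ lies in $\mathfrak g^\delta_{\ge2}$. Now 2.5(a), with $\mu=\delta$, gives $\lambda\in W\delta\subset\mathcal D$.

By (a) and 2.5(b) we have $x\in\mathfrak g_2^{\lambda!}$, that is, $z\in S_\lambda$. The image of $\Psi$ is $G$-stable, so $\Psi$ is surjective and Theorem 2.3 is proved. $\square$

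## Appendix: The complement of $\mathfrak g_2^{\delta!}$

**A.1.** Let $\delta\in\mathcal D$ and $x\in\mathfrak g_2^\delta$.

(a) *The following conditions are equivalent:*

(i) *$x\in\mathfrak g_2^{\delta!}$;*

(ii) *every lift of $x$ lies in $\Omega_\delta$;*

(iii) *$\|\mu\|\ge\|\delta\|$ for every $\mu\in E$ such that $\mathfrak g^\mu_{\ge2}$ contains a $G$-conjugate of $x$.*

That (i) implies (ii) is 1.5(a). That (iii) implies (i) is 2.5(b), with $z=x$ and $\lambda=\delta$.

Assume (ii). The group $L_\delta$ is generated by $T$ and root subgroups, so each of its elements is the reduction of an element of $L_\delta(K)\cap G(A)$. Hence (ii) holds for all $L_\delta$-conjugates of $x$. If $\mu$ is as in (iii), then by 1.1(c) one of these conjugates lies in $\mathfrak g^\nu_{\ge2}$ with $\nu\in W\mu$. Now 1.2(b) and 1.4(a) give $\|\mu\|\ge\|\delta\|$.

For $x\ne0$, condition (iii) says that $\delta$ is optimal for $x$ in the sense of Kempf and Rousseau. So the equivalence of (i) and (iii) recovers the comparison with the Hesselink strata made in [P].

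**A.2.** Let $\delta\in\mathcal D$. In the bases of root vectors, the determinant of
$$(\operatorname{ad}x)^2:\mathfrak g^\delta_{-2}(K)\to\mathfrak g^\delta_2(K)$$
is a polynomial in $x\in\mathfrak g_2^\delta(K)$ with integer coefficients. It is a known relative invariant (compare [Ka]). By 1.3(b),(c), it is nonzero exactly on $\Omega_\delta$. Divide it by the greatest common divisor of its coefficients and call the result $F_\delta$. The polynomial $F_\delta$ does not depend on $\mathbf k$, and it remains nonzero over $\mathbf k$.

(a) *$\mathfrak g_2^{\delta!}=\{x\in\mathfrak g_2^\delta\ ;\ F_\delta(x)\ne0\}$. In particular, $\mathfrak g_2^{\delta!}$ is open and nonempty.*

If $F_\delta(x)\ne0$, then $F_\delta$ is nonzero at every lift of $x$, so $x\in\mathfrak g_2^{\delta!}$ by A.1(a).

Suppose that $F_\delta(x)=0$. Choose $y\in\mathfrak g_2^\delta$ with $F_\delta(x+y)\ne0$, and lifts $\tilde x,\tilde y$ of $x,y$. The polynomial $\varphi(t)=F_\delta(\tilde x+t\tilde y)\in A[t]$ has $\varphi(0)\in\mathfrak m$ and $\varphi(1)\notin\mathfrak m$. If none of its roots $r_j\in K$ lay in $\mathfrak m$, then all $r_j^{-1}$ would lie in $A$, and we would get
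$$\varphi(1)=\varphi(0)\prod_j(1-r_j^{-1})\in\mathfrak m.$$
So $\varphi$ has a root $r\in\mathfrak m$. Then $\tilde x+r\tilde y$ is a lift of $x$ outside $\Omega_\delta$, and $x\notin\mathfrak g_2^{\delta!}$ by 1.5(a).
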